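\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Cohomology of polynomial functors\\ on relatively free groups}
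\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djament, Pirashvili and Vespa proved that extension groups between polynomial functors on free groups can be computed among functors of bounded degree. We give a necessary and sufficient condition for this to hold on any pointed category with finite coproducts. Over the integers, the property characterizes the variety of all groups among nontrivial varieties of groups. Over the rationals, it holds for every product of nilpotent varieties and varieties of finite exponent, in particular for free solvable groups.
\end{abstract}

\noindent
{\em Keywords}: functor categories; varieties of groups; polynomial functors; extension groups.

\smallskip
\noindent
{\em MSC 2020}: 18A25, 18G15, 20E10 (17B01, 55P65).

\section*{Introduction}

This article concerns the comparison of two kinds of extension groups between polynomial functors: those formed in the category of all functors, and those formed among functors of bounded degree. The first kind occurs in the cohomology of algebraic theories \cite{JP} and in the stable homology of automorphism groups. The second is more accessible. For functors on relatively free groups, it is the cohomology of rings that are finitely generated as abelian groups.

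On free groups the two kinds agree, by the main theorem of \cite{DPV}. On an additive category they agree rationally, but in general not integrally (Pirashvili \cite{P93}, Djament \cite{Dj}). The authors of \cite{DPV} describe agreement as an exceptional phenomenon among pointed categories with finite coproducts. Here we determine exactly when it occurs, and we apply the answer to varieties of groups and to operads.

\paragraph*{Description of the results}

Let $\C$ be a small category with a zero object and finite coproducts, and let $k$ be a commutative ring. Write $\F(\C;k)$ for the category of functors from $\C$ to $k$-modules, and $\F_d(\C;k)$ for its full subcategory of polynomial functors of degree at most $d$. Condition $(C_d)$ asks that
$$\Ext^*_{\F_d(\C;k)}(F,G)\to\Ext^*_{\F(\C;k)}(F,G)$$
be bijective for all $F,G$ in $\F_d(\C;k)$. We say that $\C$ has the {\em comparison property} over $k$ if $(C_d)$ holds for every $d$.

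For a variety of groups $\V$, let $\gr_\V$ be the category of its free groups of finite rank.

\begin{thi}\label{th1}
Let $\V$ be a variety of groups and $k=\Z[1/N]$, where $N\geq1$. Then $\gr_\V$ has the comparison property over $k$ if and only if $\V$ is the variety of all groups or has a finite exponent that is invertible in $k$.

In particular, the variety of all groups is the only nontrivial variety with the comparison property over $\Z$.
\end{thi}

The second alternative is degenerate, since all polynomial functors are then constant. So the theorem of \cite{DPV} fails as soon as any law is imposed, and inverting finitely many primes does not repair it. Inverting all primes changes the picture. Recall that the product $\mathfrak{U}\V$ of two varieties consists of the groups that have a normal subgroup in $\mathfrak U$ with quotient in $\V$.

\begin{thi}\label{th2}
Let $\V$ be a product of finitely many varieties, each of which is nilpotent or has finite exponent. Then $\gr_\V$ has the comparison property over $\Q$.
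\end{thi}

This covers free solvable groups of any derived length, and free polynilpotent groups.

Both theorems rest on a general criterion. For objects $c,e$ of $\C$, put $P_c=k[\C(c,-)]$, and let $e\otimes S^m$ be the simplicial copower of $e$ by the $m$-sphere. In Section~\ref{s1} we recall a connective complex $\partial_nP_c(e)$ of $k[\Sy_n]$-modules, the {\em stabilized $n$-th cross effect}. Its homology is
$$H_i\,\partial_nP_c(e)\simeq\pi_{nm+i}\,cr_nP_c(e\otimes S^m,\dots,e\otimes S^m)\qquad(m>i).$$

\begin{thi}\label{th3}
Let $D\geq1$. Condition $(C_d)$ holds for all $d\leq D$ if and only if, for $1\leq n\leq D$ and all objects $c,e$, the homology of $\partial_nP_c(e)$ is concentrated in degree $0$ and is a cohomologically trivial $\Sy_n$-module.
\end{thi}

The proofs are in Section~\ref{s2}. Theorem~\ref{th3} combines the calculus of functors of Goodwillie \cite{Go} and Johnson--McCarthy \cite{JM} with the finite global dimension of Schur algebras. For Theorem~\ref{th1}, cohomological triviality forces the multilinear part of the graded group algebra to have rank at least $n!/N^n$ in degree $n$. A group law produces a Lie identity, and a theorem of Razmyslov then excludes such growth. Theorem~\ref{th2} uses the freeness of subgroups of free groups and of subalgebras of free Lie algebras.

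Section~\ref{s3} gives applications. We prove finiteness and vanishing results for the varieties of Theorem~\ref{th2} (Proposition~\ref{fin}). We settle the comparison problem for the categories of algebras over set operads studied in \cite{HPV} (Proposition~\ref{oper}). Finally, we locate the first integral discrepancy for additive functors on free solvable groups (Proposition~\ref{range}).

\paragraph*{Some notation and reminders}

The coproduct of $\C$ is written $\vee$. A functor is {\em reduced} if it vanishes on the zero object, and $\bar P_c$ denotes the reduced part of $P_c$. The projective functor $\bar P_{c_1}\otimes\dots\otimes\bar P_{c_n}$ represents the cross effect $F\mapsto cr_nF(c_1,\dots,c_n)$. We abbreviate $\F(\C;k)$ to $\F$. The subcategory $\F_d$ is the kernel of $cr_{d+1}$, and its inclusion has a left adjoint $q_d$. The functors $q_dP_c$ are projective generators of $\F_d$. See \cite[\S2]{HPV}.

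For a finite pointed set $X$, let $e\otimes X$ be the coproduct of copies of $e$ indexed by the non-base points of $X$. We apply this degreewise to $S^m=\Delta^m/\partial\Delta^m$. A complex is {\em discrete} if its homology is concentrated in degree $0$.

The verbal subgroup of a group $G$ defined by $\V$ is $\V(G)$, so that $(\mathfrak U\V)(G)=\mathfrak U(\V(G))$. For a pointed set $X$, let $\mathrm F(X)$ be the free group on its non-base points, and put $\mathrm F_\V(X)=\mathrm F(X)/\V(\mathrm F(X))$. On $\gr_\V$ we write $P(G)=k[G]$, and $\I$ for its augmentation ideal. Then $P_c=P^{\otimes r}$ if $c$ has rank $r$, and $q_dP=P/\I^{d+1}$. The last formula is proved for free groups in \cite[\S2]{DPV}. It passes to $\gr_\V$ because precomposition with $G\mapsto G/\V(G)$ commutes with cross effects.

\section{Preliminaries on derived polynomial approximations}\label{s1}

The localizations below and their layers are those of \cite{JM}; compare \cite{Go}. We include short proofs in the form that we need.

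Let $\D$ be the derived $\infty$-category of $\F$, that is, the category of functors from $\C$ to the derived $\infty$-category of $k$. Let $\D_d$ consist of the objects with homology in $\F_d$. Let $\N_d$ be the localizing subcategory generated by the projective functors
\begin{equation}\label{cells}
Q=\bar P_{c_0}\otimes\dots\otimes\bar P_{c_d}.
\end{equation}
Thus $\D_d$ is the right orthogonal of $\N_d$.

If a functor of $d+1$ variables is reduced in each variable, then its diagonal lies in $\N_d$. Indeed, such functors are generated by external tensor products of the $\bar P_c$. This is a form of Pirashvili's vanishing lemma \cite{P88}.

The inclusion of $\D_d$ has a left adjoint $L_d$, with kernel $\N_d$. One obtains $L_dF$ by coning off all maps from shifts of the functors (\ref{cells}), repeating countably many times, and taking the colimit. For $F$ in $\F$, only nonnegative shifts occur. Hence $L_dF$ is connective, and the fibre of $F\to L_dF$ has an exhaustive increasing filtration whose quotients are sums of objects $Q[j]$ with $j\geq0$. By adjunction, $H_0L_dF=q_dF$.

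\begin{lm}\label{disc}
Let $j\geq1$, and suppose that $H_iL_dP_c=0$ for $0<i<j$. Then, for $G$ in $\F_d$,
$$\Ext^i_\F(q_dP_c,G)=0\quad(0<i\leq j),\qquad
\Ext^{j+1}_\F(q_dP_c,G)\simeq\Hom(H_jL_dP_c,G).$$
Condition $(C_d)$ holds if and only if every $L_dP_c$ is discrete.
\end{lm}

\begin{proof}
We have $\Hom(L_dP_c,G[i])=\Hom(P_c,G[i])=0$ for $i\neq0$. The formulas follow from the triangle $\tau_{\geq1}L_dP_c\to L_dP_c\to q_dP_c$.

By projective resolution in $\F_d$, condition $(C_d)$ is equivalent to the vanishing of $\Ext^{>0}_\F(q_dP_c,G)$ for all $c$ and all $G$ in $\F_d$. This vanishing holds if the $L_dP_c$ are discrete. Otherwise it fails when $G$ is the first nonzero higher homology functor of some $L_dP_c$.
\end{proof}

\begin{nota}
For $n\geq1$, put $\partial_nF(e)=(cr_nL_nF)(e,\dots,e)$, with its natural action of $\Sy_n$.
\end{nota}

The functor $cr_nL_nF$ is additive in each variable. Consequently there is an equivariant equivalence
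\begin{equation}\label{multi}
\partial_nF(e^{\vee r})\simeq\partial_nF(e)\otimes(\Z^r)^{\otimes n}.
\end{equation}

\begin{pr}\label{layer}
The fold map induces a natural triangle
$$\partial_nF(e)_{h\Sy_n}\to L_nF(e)\to L_{n-1}F(e).$$
\end{pr}

\begin{proof}
Let $\theta:(\partial_nF)_{h\Sy_n}\to L_nF$ be induced by the fold map. Its source lies in $\N_{n-1}$. By multiadditivity,
$$cr_n(\partial_nF)(e_1,\dots,e_n)\simeq\bigoplus_{\sigma\in\Sy_n}(cr_nL_nF)(e_{\sigma(1)},\dots,e_{\sigma(n)}).$$
The group $\Sy_n$ permutes these summands simply transitively, and the fold map is the identity on the summand $\sigma=1$. Thus $cr_n\theta$ is an equivalence. The cone of $\theta$ therefore lies in $\D_{n-1}$, so it is $L_{n-1}L_nF=L_{n-1}F$.
\end{proof}

\begin{pr}\label{stab}
For $F$ in $\F$ and $m>i\geq0$, one has
$$H_i\,\partial_nF(e)\simeq\pi_{nm+i}\,cr_nF(e\otimes S^m,\dots,e\otimes S^m).$$
\end{pr}

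\begin{proof}
A reduced functor evaluated on $e^{\vee n}\otimes S^m$ vanishes in simplicial degrees below $m$. By the K\"unneth theorem, a tensor product of $n+1$ functors $\bar P_c$ evaluated there has no homotopy below degree $(n+1)m$. The same then holds for the fibre of $F\to L_nF$, and for its direct summand given by $cr_n$. We may therefore replace $F$ by $L_nF$ on the right-hand side. As $cr_nL_nF$ is multiadditive, its value on $(e\otimes S^m,\dots,e\otimes S^m)$ is $\partial_nF(e)[nm]$.
\end{proof}

\begin{cor}\label{gap}
Suppose that, for all $e$ and all $m\geq1$, the groups $\pi_*F(e\otimes S^m)$ are concentrated in degrees divisible by $m$. Then every $\partial_nF(e)$ is discrete.
\end{cor}

\begin{proof}
The cross effect in Proposition~\ref{stab} is a summand of $F(e^{\vee n}\otimes S^m)$, and $m$ does not divide $nm+i$ when $0<i<m$.
\end{proof}

\section{Proofs of the theorems}\label{s2}

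\paragraph*{Cohomological triviality}

We use two classical results \cite[VI, \S8]{Br}. Let $\Pi_p$ be a Sylow $p$-subgroup of $\Sy_n$.
\begin{itemize}
\item An $\Fp[\Pi_p]$-module is free as soon as one of its Tate cohomology groups vanishes.
\item A $\Z[\Sy_n]$-module $K$ without $\Z$-torsion is cohomologically trivial if and only if $K/p$ is $\Fp[\Pi_p]$-free for every prime $p$.
\end{itemize}

\begin{lm}\label{schur}
Let $M$ be a $\Z[\Sy_n]$-module and $T=(\Z^n)^{\otimes n}$. If $H_i(\Sy_n;M\otimes T)=0$ for all $i>0$, then $M$ is cohomologically trivial.
\end{lm}

\begin{proof}
Let $K$ be the kernel of a surjection from a free module onto $M$. Then $H_i(\Sy_n;K\otimes T)=0$ for $i>0$. Hence $H_i(\Sy_n;K/p\otimes T/p)=0$ for $i\geq2$ and every prime $p$.

Every finite $\Fp[\Sy_n]$-module $E$ has a finite resolution by direct summands of sums of copies of $T/p$. To see this, recall that the Schur algebra $S={\rm End}_{\Sy_n}(T/p)$ has finite global dimension \cite{AB}. A finite resolution of $\Hom_{\Sy_n}(T/p,E)$ by finitely generated projective $S$-modules has the form $\Hom_{\Sy_n}(T/p,T_\bullet)$, for a complex $T_\bullet\to E$ of such summands. This complex is exact, because $T/p$ has $\Fp[\Sy_n]$ as a direct summand.

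It follows that $H_i(\Sy_n;K/p\otimes E)=0$ for large $i$. Taking $E=\Fp[\Sy_n/\Pi_p]$ gives $H_i(\Pi_p;K/p)=0$ for large $i$. So $K/p$ is free over $\Fp[\Pi_p]$ for each $p$. Therefore $K$ is cohomologically trivial, and so is $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th3}]
The object $L_0P_c=k$ is discrete, and the maps $q_nP_c\to q_{n-1}P_c$ are surjective. By Lemma~\ref{disc} and Proposition~\ref{layer}, the conditions $(C_d)$ for $d\leq D$ hold if and only if all the complexes $\partial_nP_c(e)_{h\Sy_n}$ with $1\leq n\leq D$ are discrete. This is so under the condition of the theorem.

Conversely, suppose that these complexes are discrete. Apply (\ref{multi}) with $r=n$. Then $(\partial_nP_c(e)\otimes T)_{h\Sy_n}$ is discrete. It has $\partial_nP_c(e)$ as a direct summand, since $T$ has a free summand. Thus $\partial_nP_c(e)$ is discrete, and Lemma~\ref{schur} applies to its homology.
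\end{proof}

\paragraph*{The modules $M_n$}

Fix a variety $\V$ and $k=\Z[1/N]$. Let $G_n$ be the free group of $\V$ on $x_1,\dots,x_n$, and put $t_i=x_i-1$. Define
$$M_n=H_0\,\partial_nP(G_1)=cr_n(\I^n/\I^{n+1})(G_1,\dots,G_1).$$
The module $(\I^n/\I^{n+1})(G_n)$ is spanned by the monomials of length $n$ in the $t_i$. The projector onto the cross effect fixes the multilinear monomials and kills the others. Hence $M_n$ is spanned by the $t_{\sigma(1)}\cdots t_{\sigma(n)}$, and it is a quotient of $k[\Sy_n]$.

\begin{lm}\label{lower}
Suppose that $\V$ has infinite exponent and that $M_n$ is cohomologically trivial. Then $\dim_\Q(M_n\otimes\Q)\geq n!/N^n$.
\end{lm}

\begin{proof}
The variety contains all abelian groups. The surjection $G_n\to\Z^n$ gives a surjection $M_n\to k$, so the dimension is positive.

The kernel $K$ of $k[\Sy_n]\to M_n$ is cohomologically trivial, and free over $k$. For $p\nmid N$, the module $K/p$ is free over $\Fp[\Pi_p]$, so $|\Pi_p|$ divides the rank of $K$. It therefore divides the rank of $M_n$ too. Hence this rank is at least $n!/\prod_{p\mid N}|\Pi_p|$. Finally, $|\Pi_p|\leq p^n$.
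\end{proof}

For the opposite estimate we use the following theorem of Razmyslov \cite{Ra}. {\em Consider a variety of Lie algebras over $\Q$ that satisfies a nontrivial identity. If $c_n$ is the dimension of the multilinear part of its free algebra on $n$ generators, then $\sum_{n\geq1}c_nz^n/n!$ is an entire function.}

\begin{lm}\label{upper}
If $\V$ is not the variety of all groups, then $\sum_{n\geq1}\dim_\Q(M_n\otimes\Q)\,z^n/n!$ is an entire function.
\end{lm}

\begin{proof}
We first derive a multilinear Lie identity from a law, by the usual procedure. The Magnus expansion of a nontrivial law $w$ of $\V$ is $1+f+\cdots$, where $f$ is a nonzero homogeneous Lie polynomial, of degree $c$ say. Replace each variable by a product of $c$ new variables, and then set all but $c$ suitable variables equal to $1$. We may thus assume that $w=w(x_1,\dots,x_c)$ and that the multilinear component $f_0$ of $f$ is nonzero.

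Let $r_i$ be the substitution $x_i\mapsto1$. For $i=1,\dots,c$ in turn, replace $w$ by $w\,r_i(w)^{-1}$. The resulting law is sent to $1$ by every $r_i$, and its leading term is $f_0$. So each monomial in the expansion of $w-1$ involves all $c$ variables. If $G\in\V$ and the elements $g_i\in G$ satisfy $g_i-1\in\I^{a_i}(G)$ with $a_i\geq1$, it follows that
\begin{equation}\label{law}
0=w(g_1,\dots,g_c)-1\equiv f_0(g_1-1,\dots,g_c-1)\pmod{\I^{a_1+\dots+a_c+1}(G)}.
\end{equation}

Consider the graded algebra $B=\bigoplus_j(\I^j/\I^{j+1})(G_n)\otimes\Q$, and its Lie subalgebra generated by the $t_i$. In degree $j$, this subalgebra is spanned by the classes of elements $g-1$, with $g$ a commutator of weight $j$. By (\ref{law}) and multilinearity, it satisfies the identity $f_0$.

Hence $B$ is a quotient of the enveloping algebra of the free Lie algebra on $n$ generators in the variety defined by $f_0$. Let $u_n$ be the dimension of the multilinear part of this enveloping algebra. Then $\dim_\Q(M_n\otimes\Q)\leq u_n$. The Poincar\'e--Birkhoff--Witt theorem gives
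$$\sum_{n\geq0}u_n\frac{z^n}{n!}=\exp\Big(\sum_{n\geq1}c_n\frac{z^n}{n!}\Big),$$
and this function is entire by Razmyslov's theorem.
\end{proof}

In finite exponent the modules $M_n$ have rank zero, so another argument is needed.

\begin{lm}\label{expo}
Suppose that $\V$ has finite exponent $b$, and that $b$ has a prime factor $p\nmid N$. Then $(C_d)$ fails for some $d\leq b^2$.
\end{lm}

\begin{proof}
Suppose not, and put $n=b^2$. By Lemma~\ref{disc}, Proposition~\ref{layer} and (\ref{multi}), the fold map gives an isomorphism
$$\big(M_n\otimes(\Z^2)^{\otimes n}\big)_{\Sy_n}\xrightarrow{\simeq}(\I^n/\I^{n+1})(G_2).$$
If $v_1,v_2$ is the basis of $\Z^2$, it sends $t_1\cdots t_n\otimes v_{i_1}\otimes\dots\otimes v_{i_n}$ to $t_{i_1}\cdots t_{i_n}$.

The graded algebra associated with $\Fp[(\Z/p)^n]$ is $\Fp[t_1,\dots,t_n]/(t_i^p)$. Hence the surjection $G_n\to(\Z/p)^n$ gives an invariant map $M_n\to\Fp$ that sends each multilinear monomial to $1$. We obtain a $k$-linear map
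$$\I^n(G_2)\to\big((\Fp^2)^{\otimes n}\big)_{\Sy_n},\qquad t_1^it_2^{n-i}\mapsto v_1^iv_2^{n-i}.$$
These $n+1$ images are linearly independent over $\Fp$. So the $k$-submodule of $k[G_2]$ spanned by the $t_1^it_2^{n-i}$ needs at least $n+1$ generators.

However, this submodule lies in the span of the $b^2=n$ elements $x_1^ix_2^j$ with $0\leq i,j<b$. Since $k$ is a principal ideal domain, it can be generated by $n$ elements. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Suppose that $\gr_\V$ has the comparison property. If $\V$ has finite exponent, Lemma~\ref{expo} shows that the exponent is invertible in $k$. If it has infinite exponent, all the $M_n$ are cohomologically trivial by Theorem~\ref{th3}. By Lemma~\ref{lower}, the series of Lemma~\ref{upper} then has radius of convergence at most $N$. So $\V$ is the variety of all groups.

Conversely, the variety of all groups has the comparison property over $\Z$ by \cite{DPV}. It has it over $k$ by Lemma~\ref{disc}, since $L_d$ commutes with localization of the coefficients.

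Finally, suppose that the exponent $b$ of $\V$ is invertible in $k$. For $m\geq1$, the simplicial module $P_c(e\otimes S^m)$ is the group algebra of a connected simplicial group in $\V$. The homotopy groups of this simplicial group are killed by $b$, so its reduced homology with coefficients in $k$ vanishes. All the $\partial_nP_c(e)$ are then zero by Proposition~\ref{stab}, and Theorem~\ref{th3} applies.
\end{proof}

\paragraph*{Rational coefficients}

Call a simplicial group $G$ {\em rationally free} if it is trivial in simplicial degree $0$, free in every degree, and $\pi_*G\otimes\Q$ is a free graded Lie algebra for the Samelson product. We use the following standard facts; see \cite{Cu,FHT,Kan}.
\begin{enumerate}
\item If $X$ is a wedge of copies of $S^m$ with $m\geq1$, then $\mathrm F(X)\simeq\Omega\Sigma X$ is rationally free, with generators of degree $m$.
\item If $G$ is degreewise free, then $\pi_*G\to\pi_*G_{ab}$ is the Hurewicz map of $BG$. If $G$ is rationally free, then $BG$ is rationally a wedge of spheres, so this map is rationally surjective.
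\item A graded subalgebra of a free positively graded Lie algebra over $\Q$ is free.
\item The rational homology of a connected simplicial group is the enveloping algebra of its rational homotopy.
\end{enumerate}

Say that $\V$ is {\em admissible} if, for every rationally free $G$, the map $G\to G/\V(G)$ is surjective on rational homotopy groups. Equivalently, $\V(G)\to G$ is injective on them.

\begin{lm}\label{prod}
A product of two admissible varieties is admissible.
\end{lm}

\begin{proof}
Let $\mathfrak U$ and $\V$ be admissible, and let $G$ be rationally free. The simplicial group $\V(G)$ is degreewise free by the Nielsen--Schreier theorem. Its rational homotopy is a subalgebra of that of $G$, so it is free. Thus $\V(G)$ is rationally free. Both inclusions $\mathfrak U(\V(G))\subset\V(G)\subset G$ are then injective on rational homotopy.
\end{proof}

\begin{lm}\label{nilp}
Nilpotent varieties and varieties of finite exponent are admissible.
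\end{lm}

\begin{proof}
Let $G$ be rationally free and $H=G/\V(G)$. If $\V$ has finite exponent, then $\pi_*H$ is torsion and there is nothing to prove.

Suppose that $\V$ is nilpotent. Put $W=G_{ab}\otimes\Q$, and let $\gamma_i$ denote the lower central series. Iterated commutators define a surjection
$$W^{\otimes i}\to(\gamma_iH/\gamma_{i+1}H)\otimes\Q.$$
In each simplicial degree, its kernel is natural for homomorphisms of free groups. By homogeneity, it is natural for all linear maps of rational vector spaces. (Clear denominators in finite rank, then pass to filtered colimits.) By Schur--Weyl duality, the kernel is cut out by an idempotent of $\Q[\Sy_i]$. The surjection therefore splits simplicially, and the K\"unneth theorem shows that
$$(\pi_*W)^{\otimes i}\to\pi_*(\gamma_iH/\gamma_{i+1}H)\otimes\Q$$
is onto.

Every class in $\pi_*W$ lifts to $\pi_*G\otimes\Q$. The iterated commutator map $G^{\wedge i}\to\gamma_iG$ sends $i$ such lifts to a class in $\pi_*(\gamma_iG)\otimes\Q$, compatibly with the map above. Hence $\gamma_iG\to\gamma_iH/\gamma_{i+1}H$ is surjective on rational homotopy.

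Since $\gamma_iH$ is trivial for large $i$, descending induction with the exact homotopy sequences shows that $\gamma_iG\to\gamma_iH$ is surjective on rational homotopy for every $i$. The case $i=1$ is the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
The variety $\V$ is admissible by Lemmas~\ref{prod} and~\ref{nilp}. Let $c$ and $e$ have ranks $r$ and $s$, and let $X$ be the wedge of $s$ copies of $S^m$. Then
$$\pi_*P_c(e\otimes S^m)=H_*(\mathrm F_\V(X);\Q)^{\otimes r}.$$
The rational homotopy of $\mathrm F_\V(X)$ is a quotient of that of $\mathrm F(X)$. It is thus concentrated in degrees divisible by $m$, and so is its enveloping algebra. By Corollary~\ref{gap}, all the $\partial_nP_c(e)$ are discrete. Rational representations of $\Sy_n$ are cohomologically trivial, so Theorem~\ref{th3} applies.
\end{proof}

\begin{rem}\label{rems}
\begin{enumerate}
\item Suppose that $\C$ is additive. Then $\C(c,e\otimes S^m)$ is an Eilenberg--Mac~Lane space, whose rational homology lies in degrees divisible by $m$. This recovers the rational comparison theorem of \cite{Dj}. The idea of controlling the comparison map by stable homology comes from \cite{P93} and \cite{Dj}, where it takes the form of Mac~Lane's cubical construction.
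\item Arone \cite{Ar} identifies polynomial functors on free groups, with values in a stable $\infty$-category, with excisive functors on pointed spaces. He also describes the Passi functors as Taylor approximations of the chains on a loop space. By Lemma~\ref{disc} and Theorem~\ref{th1}, in any other nontrivial variety some derived approximation $L_dP_c$ over $\Z$ differs from $q_dP_c$.
\item Two questions are not settled here. We do not know whether Theorem~\ref{th2} holds for every variety. We also do not prove the analogue of Theorem~\ref{th1} over $\Fp$, since the estimate of Lemma~\ref{lower} needs infinitely many primes. Proposition~\ref{solv} treats solvable varieties of infinite exponent.
\end{enumerate}
\end{rem}

\section{Applications}\label{s3}

Write $\ab=\I/\I^2$ for the functor $G\mapsto G_{ab}\otimes k$ on $\gr_\V$. For free groups, the bar construction gives a projective resolution of $\ab$ of finite type \cite{JP}. This resolution is not available for free solvable groups, which have higher homology. Theorem~\ref{th2} nevertheless gives the same rational vanishing range as in \cite[\S3]{DPV}.

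\begin{pr}\label{fin}
Let $\V$ be as in Theorem~\ref{th2}. Let $F$ and $G$ be polynomial functors in $\F(\gr_\V;\Q)$, with $G$ of degree at most $n$, where $n\geq1$. Then
$$\Ext^i_{\F(\gr_\V;\Q)}(F,G)=0\qquad\text{for }i\geq n.$$
If $F$ and $G$ have finite-dimensional values, all the groups $\Ext^i_{\F(\gr_\V;\Q)}(F,G)$ are finite-dimensional.
\end{pr}

\begin{proof}
By Theorem~\ref{th2} we may compute in a category $\F_d$ that contains $F$ and $G$. It has projective generators $Q_m=q_d(\I^{\otimes m})$ for $0\leq m\leq d$.

Filter $Q_m$ by the images of the sums $\sum_{j_1+\dots+j_m=j}\I^{j_1}\otimes\dots\otimes\I^{j_m}$, with all $j_a\geq1$. Each term of such a sum is a quotient of $\I^{\otimes j}$, so its image is zero for $j>d$. The layer $j=m$ is $\ab^{\otimes m}$. For $m<j\leq d$, the layer is a quotient of a finite sum of copies of $\ab^{\otimes j}$. By Schur--Weyl duality, the functors $\ab^{\otimes j}$ are semisimple of finite length. So the $Q_m$ have finite length.

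A functor of $\F_d$ with finite-dimensional values is a quotient of a finite sum of the $Q_m$. It therefore has a resolution by such sums. This proves the last assertion.

We now show by induction on $i$ that $\Ext^i(\ab^{\otimes m},G)=0$ whenever $1\leq m\leq d$ and $m+i>n$. For $i=0$, this follows from $cr_mG=0$. For $i>0$, the group is a quotient of $\Ext^{i-1}(K,G)$, where $K$ is the kernel of $Q_m\to\ab^{\otimes m}$. The composition factors of $K$ are summands of functors $\ab^{\otimes j}$ with $m<j\leq d$, so the induction hypothesis applies.

Constant functors are projective. Every reduced object of $\F_d$ has a finite filtration whose layers are sums of summands of the $\ab^{\otimes m}$ with $1\leq m\leq d$. The vanishing follows.
\end{proof}

We turn to free algebras over operads.

\begin{pr}\label{oper}
Let $\Op$ be an operad in sets such that $\Op(0)$ is a point, and let $\C$ be its category of free algebras of finite rank. Then $\C$ has the comparison property over $\Q$. It has the comparison property over $\Z$ if and only if $\Sy_n$ acts freely on $\Op(n)$ for every $n$.
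\end{pr}

\begin{proof}
Let $\Gamma$ be the category of finite pointed sets. Restriction along $e\otimes-:\Gamma\to\C$ preserves both $\D_d$ and $\N_d$. It therefore commutes with $L_d$, and with $\partial_n$.

Let $\tau(X)=k[X]/k[*]$, the reduced representable functor of $\Gamma$ on the two-point set. The functor $\tau^{\otimes j}$ has degree $j$ and lies in $\N_d$ for $d<j$. Thus $L_d\tau^{\otimes j}$ is $\tau^{\otimes j}$ if $j\leq d$, and zero otherwise. In both cases it is discrete.

Let $\Op\langle X\rangle$ be the free algebra on the non-base points of $X$, and let $1$ be its constant. There is an isomorphism, natural in $X\in\Gamma$,
\begin{equation}\label{split}
\bigoplus_{j\geq0}k[\Op(j)]\otimes_{\Sy_j}\tau(X)^{\otimes j}\xrightarrow{\simeq}k[\Op\langle X\rangle],
\end{equation}
which sends $\mu\otimes x_1\otimes\dots\otimes x_j$ to $\mu(x_1-1,\dots,x_j-1)$. It is natural because the base point corresponds to $1$. It is bijective because it is unitriangular for the filtration by arity.

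Suppose that $k=\Q$, or that all the actions are free. By (\ref{split}), each functor $X\mapsto P_c(e\otimes X)$ is a sum of summands of functors $\tau^{\otimes j}$. So all the $L_dP_c$ are discrete, and Lemma~\ref{disc} applies.

Suppose now that $k=\Z$ and that some element of $\Op(n)$ has a nontrivial stabilizer $H$. Take $c$ and $e$ of rank one. By (\ref{split}), the module $H_0\,\partial_nP_c(e)$ has $\Z[\Sy_n/H]$ as a direct summand. The Tate cohomology of this summand in degree $0$ is $\Z/|H|$. So the condition of Theorem~\ref{th3} fails.
\end{proof}

\begin{rem}
The rational comparison property also holds for free algebras over any operad in abelian groups with $\Op(0)=0$. Indeed, $\C(c,e\otimes S^m)$ is then a connected simplicial abelian group. Its rational homotopy lies in degrees divisible by $m$, by the K\"unneth theorem and the exactness of rational coinvariants. The same holds for its rational homology, so Corollary~\ref{gap} applies. Examples are free Lie rings, and augmented polynomial or free associative rings.
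\end{rem}

For solvable varieties, additive functors already detect the failure of integral comparison. The next proof uses the spectrum attached to an algebraic theory, studied by Schwede \cite{Sch}.

\begin{pr}\label{solv}
Let $\V$ be a solvable variety of infinite exponent. Then $(C_1)$ fails for $\gr_\V$ over $\Z$, and over $\Fp$ for every prime $p$.
\end{pr}

\begin{proof}
Let $\Phi$ be a functor from pointed sets to groups with $\Phi(*)$ trivial. The spaces $\Phi(S^m)$ form a connective spectrum. Short exact sequences of functors give fibre sequences of spectra. Functors with abelian values give generalized Eilenberg--Mac~Lane spectra, which are acyclic for complex $K$-theory modulo $p$ \cite{AH}. By the derived series, the spectrum $E$ of $\mathrm F_\V$ is acyclic for this theory too.

By Proposition~\ref{stab}, $H_*(E;k)=H_*\,\partial_1P(G_1)$. In degree $0$ this is $k$, generated by the unit $\mathbb S\to E$. If $(C_1)$ held over $\Z$ or $\Fp$, the higher groups would vanish. The unit would then be an equivalence modulo $p$. This is impossible, because the sphere has nonzero $K$-theory modulo $p$.
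\end{proof}

For free solvable groups we can say exactly where the failure begins.

\begin{pr}\label{range}
Let $\V$ be the variety of solvable groups of derived length at most $\ell$, where $\ell\geq1$. For every abelian group $A$,
$$\Ext^i_{\F(\gr_\V;\Z)}(\ab,\ab\otimes A)\simeq
\begin{cases}
A&\text{if }i=0,\\
0&\text{if }0<i\leq\ell+1,\\
\Hom(\Z/2,A)&\text{if }i=\ell+2.
\end{cases}$$
The comparison map for $d=1$ is bijective in degrees at most $\ell+1$, and is not always surjective in degree $\ell+2$.
\end{pr}

\begin{proof}
Let $G$ be a degreewise free simplicial group whose first nonzero homotopy group is $\pi_jG$, with $j\geq2$. The homotopy sequence of $[G,G]\to G\to G_{ab}$ is Whitehead's exact sequence for $BG$ \cite{Kan}. Hence $[G,G]$ is $j$-connected, and $\pi_{j+1}[G,G]\simeq\pi_jG\otimes\Z/2$.

Apply this $\ell$ times, starting from $\mathrm F(S^m)$ with $m>\ell+1$. The kernel of $\mathrm F(S^m)\to\mathrm F_\V(S^m)$ has first nonzero homotopy group $\Z/2$, in degree $m+\ell$. By the relative Hurewicz theorem, the first nonzero relative homology group of this map is $\Z/2$, in degree $m+\ell+1$.

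The homology of $\mathrm F(S^m)$ vanishes strictly between degrees $m$ and $2m$. Proposition~\ref{stab} therefore gives
$$H_iL_1\I=0\quad(0<i\leq\ell),\qquad H_{\ell+1}L_1\I\simeq\ab\otimes\Z/2.$$
The formula for $\Ext^i$ follows from Lemma~\ref{disc}, since $q_1P=\Z\oplus\ab$. The functors $\Z$ and $\ab$ are projective generators of $\F_1$, so the last assertion follows by resolving in $\F_1$.
\end{proof}

\begin{rem}
For $\ell=1$, this is the familiar class in the third Mac~Lane cohomology group of $\Z$ with coefficients in $\Z/2$; see \cite{JP}. As $\ell$ grows, the first discrepancy between additive functors moves to arbitrarily high cohomological degree.
\end{rem}

\end{document}
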